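\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Gn}{\mathbb{G}_n}
\allowdisplaybreaks

\title{\Large\textbf{A Chernoff--Savage Theorem for Clustered Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With independent observations, the normal scores rank test is asymptotically never less efficient than the $t$-test. Clustering destroys this guarantee. For every fixed choice of scores, including Wilcoxon and normal scores, there is a two-level distribution under which the relative efficiency is of order $1/k$ in clusters of size $k$. We show that the guarantee is restored by exactly one score function, the one that maximizes entropy for a given variance of the test statistic. We estimate it from the pooled ranks by a convex program. The resulting randomization test has exact level and does not depend on the scale of the outcome. Its local asymptotic power is at least that of generalized least squares carried out with the true covariance on the unknown scale on which the effect is additive. This holds for every continuous outcome distribution with finite variance and every form of dependence within clusters, and it allows unequal cluster sizes, multiple hierarchies, and covariate adjustment. For equal cluster sizes and nondegenerate dependence, we also find the best power guarantee that any test can offer and give a rank test that attains it.
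\end{abstract}

\section{Introduction}

Outcomes in cluster randomized trials are often skewed, and there is seldom agreement about the scale on which to analyze them. Rank methods avoid that choice. Tu et al.\ (2023) defined a rank intraclass correlation coefficient (ICC) and proposed that it be used in designing such trials. Sample size formulas based on the rank ICC have since appeared (Tu et al., 2025). An investigator who commits to a rank analysis will also want to know how much power could be lost relative to the usual linear model.

For independent observations the answer is classical. The Pitman efficiency of the Wilcoxon test relative to the $t$-test is at least 0.864 (Hodges and Lehmann, 1956), and that of the normal scores test is at least 1 (Chernoff and Savage, 1958). These two bounds are a main reason for recommending rank tests. Versions are known for time series driven by independent innovations (Hallin, 1994), for several multivariate problems (Hallin and Paindaveine, 2008; Deb et al., 2021), and for individually randomized trials in a finite population (Ghosh et al., 2021).

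Many rank procedures have been developed for clustered data. They include rank-sum tests (Rosner et al., 2003; Datta and Satten, 2005), randomization tests (Small et al., 2008), and regression based on joint ranks, for which Kloke et al.\ (2009) gave the asymptotic theory. These procedures use scores fixed in advance. If the correct scale were known, one could apply normal scores to the cluster means and appeal to the classical theorem, but the ranks of cluster means change when the outcome is transformed. To our knowledge, no scale-free test has been shown to be at least as efficient as least squares for general clustered data.

In this paper, we construct such a test. We first identify the only score function with the Chernoff--Savage property for a given dependence structure (Theorem \ref{t:pop}). Our main result, Theorem \ref{t:main}, shows that this score can be learned from the ranks, together with the cluster weights and a covariate adjustment, while keeping both exact level and the efficiency guarantee. It needs no smoothness of the outcome distribution and no model for the dependence. Theorem \ref{t:opt} gives the best possible guarantee.

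Several ingredients come from earlier work. The final inequality in Theorem \ref{t:pop} is related to the proof of the classical theorem by Gastwirth and Wolff (1968). Our criterion balances a Jacobian against a variance, as in Box and Cox (1964). Its concavity is that of entropy in the quantile function (McCann, 1997), and its sample version is a product of spacings (Cheng and Amin, 1983; Ranneby, 1984). Choosing scores without looking at treatment labels goes back at least to Hogg et al.\ (1975), and expanding weights in a fixed basis resembles Qu et al.\ (2000).

We define the population quantities in Section 2 and give the test and its properties in Section 3. Section 4 shows by example how fixed scores fail, Section 5 applies the results to trial design, and Section 6 discusses limitations. The remaining proofs are in the Supporting Information at the end of the paper.

\section{Population Parameters}

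\subsection{Equal Cluster Sizes}\label{s:equal}

Consider $n$ independent and identically distributed clusters. Let $X_{ij}$ be the untreated outcome of member $j$ of cluster $i$, and let $A_{ij}\in\{0,1\}$ indicate treatment. We observe
\begin{equation}\label{e:model}
Y_{ij}=g(X_{ij}+tA_{ij}),
\end{equation}
where $g$ is strictly increasing and unknown, and we test $t=0$ against $t>0$. Let $F$ be the distribution function of $X_{ij}$ for a random member of a random cluster. We assume that $F$ is continuous with finite variance, and write $Q=F^{-1}$ and $U_{ij}=F(X_{ij})$. Model (\ref{e:model}) includes additive and multiplicative effects, proportional odds ($F$ logistic), and proportional hazards ($F$ extreme value).

We begin with a \emph{parallel trial}, in which each cluster is treated as a whole, independently with probability $\pi\in(0,1)$, and we let all clusters have size $k$. We call the distribution of $U_i=(U_{i1},\dots,U_{ik})$ the \emph{dependence structure}. It can be combined with any $F$.

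For $J\in L_2(0,1)$, let $\sigma_J^2$ be the variance of $J(U)$ for uniform $U$, and let $\rho_J$ be Fisher's ICC of the transformed outcomes $J(U_{ij})$. Thus $J=Q$ gives the ordinary ICC $\rho_I$, and $J(u)=u$ gives the rank ICC $\gamma_I$. The difference between arms in the mean of $J(U_{ij})$ has asymptotic variance $V(J)/n$, where
\begin{equation}\label{e:V}
V(J)=\frac{\var\{k^{-1}\sum_jJ(U_{ij})\}}{\pi(1-\pi)}=\frac{\sigma_J^2\{1+(k-1)\rho_J\}}{k\pi(1-\pi)}.
\end{equation}
We write $V(\cdot,\cdot)$ for the associated bilinear form. A quadratic form $V$ is \emph{nondegenerate} if $\kappa\sigma_J^2\le V(J)\le C\sigma_J^2$ for all $J\in L_2(0,1)$ and some $\kappa,C>0$. This holds for (\ref{e:V}) whenever cluster members are independent and identically distributed given a cluster effect, because then $0\le\rho_J\le1$.

A \emph{score} is a nonconstant, nondecreasing $J\in L_2(0,1)$. If $F$ has a continuous density $f$, the Pitman efficiency of the rank test with score $J$ relative to the $t$-test on the cluster means of $X_{ij}+tA_{ij}$ is given by the usual expression
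\begin{equation}\label{e:are}
e(J,F)=\Big\{\int_0^1f(Q(u))\,dJ(u)\Big\}^2\frac{V(Q)}{V(J)}.
\end{equation}
Continuity of $f$ is not needed when $J$ is absolutely continuous. For the Wilcoxon test, (\ref{e:are}) becomes
\begin{equation}\label{e:wil}
12\,\sigma_Q^2\Big(\int f^2\Big)^2\;\frac{1+(k-1)\rho_I}{1+(k-1)\gamma_I}.
\end{equation}
The Hodges--Lehmann theorem bounds the first factor, but it says nothing about the ratio of design effects.

Define the entropy of a score as
\[
H(J)=\int_0^1\log J'(u)\,du\in[-\infty,\infty),
\]
where $J'$ is the almost everywhere derivative. When finite, $H(J)$ is the differential entropy of $J(U)$.

\begin{theorem}\label{t:pop}
Let $V$ be any nondegenerate quadratic form. Then $H(J)-V(J)/2$ has a maximizer $J_0$ among scores, unique up to an additive constant. It satisfies $V(J_0)=1$, and the distribution $F_0$ of $J_0(U)$ has a continuous density $f_0$ of bounded variation.
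\begin{enumerate}
\item[(a)] For every $F$ with finite variance and a continuous density,
\[
e(J_0,F)\ \ge\ e^{2H(J_0)-2H(Q)}\,V(Q)\ \ge\ 1.
\]
The second inequality is strict unless $F$ is a location-scale transform of $F_0$.
\item[(b)] Every score $J$ satisfies $e(J,F_0)=V(J,J_0)^2/V(J)$. This is less than 1 unless $J$ is an affine function of $J_0$.
\end{enumerate}
\end{theorem}

We call $J_0$ the \emph{maximum entropy score}. Up to affine changes, it is the only score that is never less efficient than the $t$-test. The reason for (a) is that Jensen's inequality gives $\int J'/Q'\ge e^{H(J)}e^{-H(Q)}$. This lower bound separates the score from the unknown scale, so one score maximizes it for all scales at once, and $Q$ itself is among the candidates.

\begin{remark}\label{r:normal}
For the form (\ref{e:V}) with $k\ge2$, center $J_0$ and let $(Z,Z')$ be the values of $J_0(U_{ij})$ for a random pair from one cluster. Then, for $F_0$-almost every $x$,
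\[
-\frac{f_0'(x)}{f_0(x)}=\frac{x+(k-1)E(Z'\mid Z=x)}{k\pi(1-\pi)}.
\]
Normal scores retain the Chernoff--Savage property if and only if the regression of one member's normal score on another's is linear. Independence is one such case, which gives the classical theorem.
\end{remark}

\subsection{General Designs}\label{s:general}

Now let $W_i$ contain the baseline information on cluster $i$: its size $k_i$, any further hierarchies within it, and covariates. The vector $A_i=(A_{ij})_j$ is drawn from a known distribution given $W_i$, independently of $X_i=(X_{ij})_j$. The triples $(W_i,X_i,A_i)$ are independent and identically distributed. Treatment may vary within a cluster, so a ``cluster'' can also be a center or a matched pair of sites.

The analyst chooses positive weights $m_{ij}$, which are functions of $W_i$. They define the pooled distribution
\[
F(x)=E\Big\{\sum_jm_{ij}I(X_{ij}\le x)\Big\}\Big/E\Big(\sum_jm_{ij}\Big).
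\]
The analyst also chooses contrasts $c_{ij}\in\mathbb R^L$ and a vector of adjustments $z_i$. These are functions of $(W_i,A_i)$ with mean zero given $W_i$. We include $\sum_jc_{ij}$ in $z_i$, which amounts to fitting intercepts. Throughout, $|\cdot|$ is the $\ell_1$ norm and $C$ is a generic constant.

\begin{assumption}\label{a:1}
$F$ is continuous with finite variance. Also $\sum_jm_{ij}\le C$, $|c_{ij}|\le Cm_{ij}$, and $|z_i|\le C$.
\end{assumption}

\begin{assumption}\label{a:2}
For some vector $d\ne0$, $E\{\sum_jc_{ij}A_{ij}I(X_{ij}\le x)\}=d\,F(x)$ for all $x$.
\end{assumption}

\begin{remark}\label{r:design}
With one contrast, Assumption \ref{a:2} holds automatically if $m_{ij}=E(c_{ij}A_{ij}\mid W_i)$. In a parallel trial, let $c_i=(A_{i1}-\pi)/\{\pi(1-\pi)\}$. Then $m_{ij}=1/k_i$ and $c_{ij}=c_i/k_i$ give equal weight to clusters, whose sizes may be unbounded and associated with the outcomes. Products of $c_i$ and bounded covariates can be placed in $z_i$. If sizes are at most $L$ and $X_{ij}$ has distribution $F$ given $k_i$, we can instead use one contrast $c_iI(k_i=l)/k_i$ for each size $l$. This leaves the cluster weights free to be optimized.
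\end{remark}

For a function $J:(0,1)\to\mathbb R^L$ and a coefficient vector $\beta$, define
\[
V(J,\beta)=E\Big\{\sum_jc_{ij}^\top J(U_{ij})+\beta^\top z_i\Big\}^2.
\]
An analyst who knew $g$ could use the linear statistic $n^{-1/2}\sum_i\{\sum_j\lambda^\top c_{ij}\,g^{-1}(Y_{ij})+\beta^\top z_i\}$, with $\lambda^\top d=1$. If $\sqrt n\,t\to\delta$, it converges to $N(\delta,V(\lambda Q,\beta))$. The best linear test of level $\alpha$ therefore has limiting power $\Phi(\delta/\tau-z_{1-\alpha})$, where $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$ and
\[
\tau^2=\inf\{V(\lambda Q,\beta):\lambda^\top d=1\}.
\]
For example, with one contrast per size and no covariates, $\tau^{-2}=\pi(1-\pi)E\{1/\var(\bar X_i\mid k_i)\}$. This is the information of generalized least squares with the true variances, and hence of a correctly specified random intercept model.

The counterpart of $1/\tau$ for ranks is
\begin{equation}\label{e:eta}
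\eta=\sup\frac{\exp H(d^\top J)}{V(J,\beta)^{1/2}}\in(0,\infty],
\end{equation}
where the supremum is over all $\beta$ and all $J$ that are continuously differentiable with $d^\top J'>0$ on $[0,1]$. It depends on the outcomes only through the $U_{ij}$. In the setting of Section \ref{s:equal} with nondegenerate $V$, Lemma \ref{l:smooth} below gives $\eta=\exp H(J_0)$.

\section{Estimation and Inference}

\subsection{Estimation}

Let $w_{ij}$ be proportional to $m_{ij}$ and sum to one, except that observations at the overall maximum get weight zero. Put
\[
\hat F(y)=\sum_{i,j}w_{ij}I(Y_{ij}<y),\qquad \hat U_{ij}=\hat F(Y_{ij}).
\]
With $N$ equally weighted observations and no ties, $\hat U_{ij}=(\text{rank}-1)/(N-1)$. For $\theta=(J,\beta)$ with $J$ absolutely continuous on $[0,1]$, let
\[
T(\theta)=\frac1{\sqrt n}\sum_i\Big\{\sum_jc_{ij}^\top J(\hat U_{ij})+\beta^\top z_i\Big\}.
\]
Let $\hat V(\theta)$ be the variance of $T(\theta)$ when the assignments are redrawn and the outcomes are held fixed, and let $\hat d=n^{-1}\sum_{i,j}E(c_{ij}A_{ij}\mid W_i)$. Our estimator $\hat\theta=(\hat J,\hat\beta)$ maximizes
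\begin{equation}\label{e:obj}
H(\hat d^\top J)-\hat V(\theta)/2
\end{equation}
subject to
\begin{equation}\label{e:con}
|J(0)|+\int_0^1|J'|+|\beta|\le M,\qquad M\,\hat d^\top J'\ge1+|J'|\quad\text{almost everywhere}.
\end{equation}
Here $M=M_n$ is any sequence that tends to infinity no faster than a power of $\log n$. The constraints exclude extreme solutions; no bandwidth is involved.

The problem is finite-dimensional. Let $y_1<\dots<y_R$ be the distinct outcomes below the maximum, let $w_1,\dots,w_R$ be their total weights, and put $u_0=0$ and $u_r=w_1+\dots+w_r$. Replacing $J$ by its linear interpolant at the $u_r$ preserves $T$, $\hat V$, and (\ref{e:con}), and by Jensen's inequality it does not decrease $H$. With increments $b_r=J(u_r)-J(u_{r-1})$, the objective becomes
\[
\sum_{r=1}^Rw_r\log(\hat d^\top b_r/w_r)-\hat V(\theta)/2 .
\]
This is a continuous concave function of $(J(0),b_1,\dots,b_R,\beta)$ on a compact convex set. If it has several maximizers, we take the one of smallest Euclidean norm.

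\subsection{Inference}

The \emph{maximum entropy rank test} rejects if $P^*\{T^*(\hat\theta)\ge T(\hat\theta)\}\le\alpha$, where the star refers to redrawn assignments and $0<\alpha<1$. It does not reject if all outcomes are equal or (\ref{e:con}) is infeasible. Because (\ref{e:obj}) does not use the realized assignments, the optimization is done only once. The test uses the outcomes only through their ranks.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[(a)] If $t=0$, the test rejects with probability at most $\alpha$, for every $n$ and every outcome distribution.
\item[(b)] Under Assumptions \ref{a:1} and \ref{a:2}, if $\sqrt n\,t\to\delta>0$, then for every $g$,
\[
\liminf_{n\to\infty}P(\text{reject})\ \ge\ \Phi\big(\delta\,\eta\,e^{-H(Q)}-z_{1-\alpha}\big)\ \ge\ \Phi\big(\delta/\tau-z_{1-\alpha}\big).
\]
\end{enumerate}
\end{theorem}

We use the convention $\Phi(\infty)=1$. Theorem \ref{t:main} does not require a density, finite Fisher information, exchangeability, or nondegeneracy. In the setting of Theorem \ref{t:pop}, the second inequality is strict for all but one shape of $F$. Two-sided tests are obtained by combining two one-sided tests. When a scale is specified, exact confidence sets for $t$ follow by applying the test to $g^{-1}(Y_{ij})-t_0A_{ij}$.

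\subsection{The Best Possible Guarantee}\label{s:opt}

For independent data, the normal scores test is asymptotically most powerful at the normal distribution, so its guarantee cannot be improved. To obtain the same property for clustered data, we allow the ranks in a cluster to enter nonadditively. We return to the parallel trial with clusters of size $k$, taking $m_{ij}=1/k$, $c_{ij}=c_i/k$, and $z_i=c_i$.

For a smooth function $\psi$ on $[0,1]^k$, define
\[
B_\psi(v)=E\Big\{\sum_j\partial_j\psi(U_i)I(U_{ij}<v)\Big\},\qquad
\tilde\psi(u_1,\dots,u_k)=\psi(u_1,\dots,u_k)-\frac1k\sum_jB_\psi(u_j).
\]
To first order, a treatment effect does not change the mean of $\tilde\psi$, whatever the scale on which it acts. Hence $\tilde\psi$ can be used like a baseline covariate. Let
\[
\tilde V(J)=\inf_\psi\frac{\var\{k^{-1}\sum_jJ(U_{ij})+\tilde\psi(U_i)\}}{\pi(1-\pi)},
\]
with the infimum over polynomials. This is a quadratic form, being a multiple of the squared distance to a subspace. Let $\tilde\eta=\sup_J\exp\{H(J)\}/\tilde V(J)^{1/2}$, over the same $J$ as in (\ref{e:eta}). Then $\tilde\eta\ge\eta$.

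Let $\psi_1,\psi_2,\dots$ be the monomials in $k$ variables, scaled so that $\psi_l$ and its first two derivatives are bounded by $2^{-l}$. Define $\hat\psi$ like $\tilde\psi$, with $B_\psi(v)$ replaced by $n^{-1}\sum_{i,j}\partial_j\psi(\hat U_i)I(\hat U_{ij}<v)$. The \emph{augmented test} is the maximum entropy rank test with $c_i\hat\psi_l(\hat U_i)$, $l\le M$, appended to $z_i$.

\begin{theorem}\label{t:opt}
The augmented test has level $\alpha$ for every $n$. Let $\sqrt n\,t\to\delta>0$.
\begin{enumerate}
\item[(a)] For every dependence structure and every $F$ with finite variance and a density of bounded variation,
\[
\liminf_{n\to\infty}P(\text{reject})\ge\Phi\big(\delta\,\tilde\eta\,e^{-H(Q)}-z_{1-\alpha}\big).
\]
\item[(b)] Suppose $\tilde V$ is nondegenerate, and let $Q$ be its maximum entropy score. Then the bound in (a) equals $\Phi(\delta-z_{1-\alpha})$, and no sequence of level $\alpha$ tests has larger limiting power. This includes tests that know $g$ and know the distribution of $X_i$ up to a common additive constant.
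\end{enumerate}
\end{theorem}

Thus each nondegenerate dependence structure has a least favorable distribution, which plays the role of the normal distribution, and $\tilde\eta$ cannot be replaced by a larger constant.

\begin{remark}\label{r:nondeg}
$\tilde V$ is nondegenerate if $U_i$ has a positive, continuously differentiable copula density $q$ on $(0,1)^k$ with $E[\{\partial_j\log q(U_i)\}^2\mid U_{ij}=u]\le C/\{u(1-u)\}^2$ for each $j$. Every nonsingular Gaussian copula satisfies this condition (Segers et al., 2014, Section 2.3).
\end{remark}

\section{Examples}

The calculations in this section are exact. They show that the scores must be adapted to the dependence.

\begin{proposition}
For every score $J$, there is a two-level distribution with two types of cluster such that $e(J,F)\le C/k$ for all cluster sizes $k$.
\end{proposition}

\begin{proof}
Take $F$ logistic or Laplace, choosing one for which $J$ is not an affine function of $Q$. There is then a function $h$ with $|h|\le1$, $\int h=\int hQ=0$, and $\int hJ\ne0$. Give each cluster a random sign $s$, and draw its $U_{ij}$ independently from the density $1+sh$. Then $\rho_Q=0$ and $\rho_J=(\int hJ)^2/\sigma_J^2>0$. The integral in (\ref{e:are}) is finite because $f(Q(u))\le2u(1-u)$. Hence $e(J,F)$ is a constant divided by $1+(k-1)\rho_J$.
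\end{proof}

The loss can be large even when the rank ICC is small. Let $X_{ij}=s_i(E_{ij}-1)$, where $s_i$ is a random sign and the $E_{ij}$ are independent standard exponential variables. All clusters have the same mean and variance and differ only in the direction of skewness. Then $\rho_I=0$, $\gamma_I=3(1/2-3e^{-2})^2\approx0.027$, and $\int f^2=1/4+e^{-2}$. Formula (\ref{e:wil}) gives the following efficiencies.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
Cluster size $k$&1&10&30&50&100&500\\
\midrule
Wilcoxon relative to $t$&1.78&1.44&1.01&0.78&0.49&0.13\\
\bottomrule
\end{tabular}
\end{center}
By Theorem \ref{t:main}, the maximum entropy rank test has efficiency at least 1 for each $k$.

The 0.864 bound also fails in additive random effects models. If $X_{ij}=3s_i/4+R_{ij}$ with independent $R_{ij}\sim N(0,1/2)$, then as $k\to\infty$, (\ref{e:wil}) tends to
\[
\Big[\frac{1.5\{\Phi'(0)+\Phi'(1.5)\}}{2\Phi(1.5)-1}\Big]^2\approx0.837.
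\]
In contrast, when random effects and errors are both normal on some scale, as in Scenarios I and II of Tu et al.\ (2023), Remark \ref{r:normal} shows that $J_0$ is the normal score.

\section{Application to Trial Design}

Consider a parallel trial with clusters of size $k$ and target power $1-\alpha'>\alpha$, and suppose $H(Q)$ is finite. Let $J$ be any score with finite entropy and $V(J)>0$. By Theorem \ref{t:main} and Lemma \ref{l:smooth}, the total sample size
\begin{equation}\label{e:size}
nk=\frac{(z_{1-\alpha}+z_{1-\alpha'})^2}{\pi(1-\pi)\,t^2}\;e^{2H(Q)-2H(J)}\,\sigma_J^2\,\{1+(k-1)\rho_J\}
\end{equation}
gives at least the target power in the limit $t\to0$. The test does not depend on which $J$ was used for planning. For $J=Q$, (\ref{e:size}) is the textbook formula with design effect $1+(k-1)\rho_I$. A trial sized for a linear analysis can therefore be analyzed by ranks with no asymptotic loss of power.

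The formula can also be written without reference to a scale. To first order, treatment raises a person's percentile by $tf(X_{ij})$, and the geometric mean of this gain is $\Gamma=te^{-H(Q)}$. For $J(u)=u$, (\ref{e:size}) becomes
\[
nk=\frac{(z_{1-\alpha}+z_{1-\alpha'})^2\{1+(k-1)\gamma_I\}}{12\pi(1-\pi)\Gamma^2},
\]
which needs only the rank ICC. Theorem \ref{t:opt} gives the sharp version. For a given nondegenerate dependence structure, $n=(z_{1-\alpha}+z_{1-\alpha'})^2/(\tilde\eta\Gamma)^2$ clusters suffice as $\Gamma\to0$ for every $F$ in Theorem \ref{t:opt}(a), and no test can make this promise with a smaller constant.

\section{Discussion}

We have shown that the Chernoff--Savage guarantee extends to clustered data, provided that normal scores are replaced by maximum entropy scores. The replacement is necessary, it can be computed from the ranks, and it leaves the randomization test exact. The same computation chooses cluster weights and adjusts for covariates.

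The results have limitations. The level is exact for the hypothesis of no effect on any individual. As in the classical theorem, the power statements concern local alternatives and a fixed distribution. They require many clusters, and we have not studied power or the choice of $M$ in small trials. The test remains valid for ordered categorical outcomes, but the efficiency guarantee is proved only for continuous ones. Optimizing over several contrasts uses Assumption \ref{a:2}, which can fail when cluster size is informative; a single prespecified contrast avoids this.

Theorem \ref{t:pop} applies to any nondegenerate quadratic form. It may therefore be useful for time series and spatial data, where a counterpart of Theorem \ref{t:main} remains to be proved.

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Box, G. E. P. and Cox, D. R. (1964). An analysis of transformations. \emph{J R Stat Soc Series B} \textbf{26}, 211--252.
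\item Cheng, R. C. H. and Amin, N. A. K. (1983). Estimating parameters in continuous univariate distributions with a shifted origin. \emph{J R Stat Soc Series B} \textbf{45}, 394--403.
\item Chernoff, H. and Savage, I. R. (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. \emph{Ann Math Stat} \textbf{29}, 972--994.
\item Datta, S. and Satten, G. A. (2005). Rank-sum tests for clustered data. \emph{J Am Stat Assoc} \textbf{100}, 908--915.
\item Deb, N., Bhattacharya, B. B., and Sen, B. (2021). Pitman efficiency lower bounds for multivariate distribution-free tests based on optimal transport. arXiv:2104.01986.
\item Gastwirth, J. L. and Wolff, S. S. (1968). An elementary method for obtaining lower bounds on the asymptotic power of rank tests. \emph{Ann Math Stat} \textbf{39}, 2128--2130.
\item Ghosh, A., Deb, N., Karmakar, B., and Sen, B. (2021). Robustness and efficiency of Rosenbaum's rank-based estimator in randomized trials: a design-based perspective. arXiv:2111.15524.
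\item Hallin, M. (1994). On the Pitman non-admissibility of correlogram-based methods. \emph{J Time Ser Anal} \textbf{15}, 607--611.
\item Hallin, M. and Paindaveine, D. (2008). Chernoff--Savage and Hodges--Lehmann results for Wilks' test of multivariate independence. arXiv:0805.2305.
\item Hodges, J. L. and Lehmann, E. L. (1956). The efficiency of some nonparametric competitors of the $t$-test. \emph{Ann Math Stat} \textbf{27}, 324--335.
\item Hogg, R. V., Fisher, D. M., and Randles, R. H. (1975). A two-sample adaptive distribution-free test. \emph{J Am Stat Assoc} \textbf{70}, 656--661.
\item Huber, P. J. (1981). \emph{Robust Statistics}. Wiley.
\item Kloke, J. D., McKean, J. W., and Rashid, M. M. (2009). Rank-based estimation and associated inferences for linear models with cluster correlated errors. \emph{J Am Stat Assoc} \textbf{104}, 384--390.
\item McCann, R. J. (1997). A convexity principle for interacting gases. \emph{Adv Math} \textbf{128}, 153--179.
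\item Qu, A., Lindsay, B. G., and Li, B. (2000). Improving generalised estimating equations using quadratic inference functions. \emph{Biometrika} \textbf{87}, 823--836.
\item Ranneby, B. (1984). The maximum spacing method. An estimation method related to the maximum likelihood method. \emph{Scand J Stat} \textbf{11}, 93--112.
\item Rosner, B., Glynn, R. J., and Lee, M.-L. T. (2003). Incorporation of clustering effects for the Wilcoxon rank sum test: a large-sample approach. \emph{Biometrics} \textbf{59}, 1089--1098.
\item Segers, J., van den Akker, R., and Werker, B. J. M. (2014). Semiparametric Gaussian copula models: geometry and efficient rank-based estimation. \emph{Ann Stat} \textbf{42}, 1911--1940.
\item Small, D. S., Ten Have, T. R., and Rosenbaum, P. R. (2008). Randomization inference in a group-randomized trial of treatments for depression. \emph{J Am Stat Assoc} \textbf{103}, 271--279.
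\item Tu, S., Li, C., Zeng, D., and Shepherd, B. E. (2023). Rank intraclass correlation for clustered data. arXiv:2303.04880.
\item Tu, S., Li, C., et al.\ (2025). Unified and simple sample size calculations for individual or cluster randomized trials with skewed or ordinal outcomes. arXiv:2505.01640.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{list}

\section*{Supporting Information}
\appendix
\section{Proofs}

\subsection{Properties of scores}

For any score, $\int u(1-u)\,dJ(u)=\int(2u-1)J(u)\,du\le\sigma_J$. Hence the positive part of $\log J'$ is integrable, and Jensen's inequality gives $H(J)\le\log\sigma_J+2$. We also use the inverse function rule for monotone functions: if $F$ is continuous, then for almost every $u$ it is differentiable at $Q(u)$, with derivative $1/Q'(u)\in(0,\infty]$.

\begin{lemma}\label{l:smooth}
For every score $J$ there are smooth functions $J_\epsilon$ on $[0,1]$ with $J_\epsilon'>0$ such that, as $\epsilon\to0$, $J_\epsilon\to J$ in $L_2$, $\liminf J_\epsilon'\ge J'$ almost everywhere, and $\liminf H(J_\epsilon)\ge H(J)$.
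\end{lemma}

\begin{proof}
Let $S$ have a smooth density with compact support in $(0,1)$. Put $S_u=\epsilon+(1-3\epsilon)u+\epsilon S$ and $J_\epsilon(u)=EJ(S_u)+\epsilon u$. This function is smooth, and
\[
J_\epsilon'(u)\ge\epsilon+(1-3\epsilon)EJ'(S_u).
\]
The second claim follows at Lebesgue points of $J'$. For uniform $U$, the density of $S_U$ is at most $1/(1-3\epsilon)$ and tends to 1 pointwise on $(0,1)$. The averaging operators are therefore uniformly bounded on $L_2$. They converge to the identity on continuous functions, and hence on $L_2$. Finally, $H(J_\epsilon)\ge\log(1-3\epsilon)+E\log J'(S_U)$ by Jensen's inequality. The right side tends to $H(J)$ by dominated convergence when $H(J)$ is finite.
\end{proof}

\subsection{Proof of Theorem \ref{t:pop} and Remark \ref{r:normal}}

\emph{Existence and uniqueness.} Let $\Psi(J)=H(J)-V(J)/2$. It is bounded above because $\Psi(J)\le\log\sigma_J+2-\kappa\sigma_J^2/2$. For a maximizing sequence of centered scores $J_r$,
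\[
\Psi\Big(\frac{J_r+J_s}2\Big)-\frac{\Psi(J_r)+\Psi(J_s)}2=\frac{V(J_r-J_s)}8+\int\log\cosh\frac{\log J_r'-\log J_s'}2 .
\]
Both terms on the right are nonnegative, so both tend to zero as $r,s\to\infty$. Thus $J_r$ converges in $L_2$ to a nondecreasing $J_0$. Since $\log\cosh$ is even and convex, Jensen's inequality shows that $\log J_r'$ converges in $L_1$ to some $\ell$. Passing to almost everywhere convergent subsequences, Fatou's lemma gives $J_0(v)-J_0(u)\ge\int_u^ve^\ell$ for almost all $u<v$. So $J_0'\ge e^\ell$ almost everywhere, and $J_0$ is a maximizer. The displayed identity also gives uniqueness. Maximizing $\Psi(aJ_0)$ over $a>0$ gives $V(J_0)=1$.

\emph{First-order condition.} By the Riesz theorem, $V(J_0,\varphi)=\int\nu\varphi$ for some $\nu\in L_2$ with $\int\nu=0$. Put $p(u)=\int_u^1\nu$. Then $p$ is absolutely continuous, $p(0)=p(1)=0$, and Fubini's theorem gives
\begin{equation}\label{e:p}
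V(J_0,\varphi)=\int p\,d\varphi
\end{equation}
for bounded nondecreasing $\varphi$. Divide $\Psi(J_0+s\varphi)-\Psi(J_0)\le0$ by $s$ and let $s\downarrow0$. Monotone convergence gives $\int\varphi'/J_0'\le\int p\,d\varphi$. Taking $\varphi$ to be the integral of an indicator shows that $p\ge1/J_0'$ almost everywhere. In particular $p\ge0$, so (\ref{e:p}) extends to all scores by truncation. Now
\[
1=V(J_0)=\int p\,dJ_0\ge\int pJ_0'\ge1 .
\]
Hence $pJ_0'=1$ almost everywhere, and $p\,dJ_0$ is the uniform distribution.

Since $J_0$ is strictly increasing, $F_0$ is continuous, and it maps Lebesgue measure on $\{0<F_0<1\}$ to $dJ_0$. It therefore maps the measure $p(F_0(x))\,dx$ to the uniform distribution. The set $(-\infty,x]$ lies between $\{F_0<F_0(x)\}$ and $\{F_0\le F_0(x)\}$, so this measure has distribution function $F_0$. Thus $f_0=p\circ F_0$, which is continuous and of bounded variation.

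\emph{Part (a).} By Jensen's inequality, $\int f(Q)\,dJ_0\ge\int J_0'/Q'\ge e^{H(J_0)-H(Q)}$. The inequality $\Psi(Q/V(Q)^{1/2})\le\Psi(J_0)$ says that $e^{2H(J_0)-2H(Q)}V(Q)\ge1$. By uniqueness, it is strict unless $Q$ is affine in $J_0$.

\emph{Part (b).} We have $f_0(J_0(u))=p(u)$, so (\ref{e:are}) and (\ref{e:p}) give the formula. The last claim is the Cauchy--Schwarz inequality. \qed

For Remark \ref{r:normal}, let $(U,U')$ be the values of $U_{ij}$ for a random pair. Then
\[
\nu(u)=\frac{J_0(u)+(k-1)E\{J_0(U')\mid U=u\}}{k\pi(1-\pi)},
\]
and $f_0=p\circ F_0$ gives $-f_0'/f_0=\nu\circ F_0$. This is the stated equation, and it forces a linear regression if $F_0$ is normal. Conversely, suppose the regression of normal scores is linear, and let $J$ be the positive multiple of $\Phi^{-1}$ with $V(J)=1$. Then $V(J,\varphi)$ is proportional to $\int\Phi^{-1}\varphi$, and integration by parts gives $V(J,\varphi)=\int d\varphi/J'$. By concavity, $\Psi(\varphi)-\Psi(J)\le\int(\varphi'/J'-1)-V(J,\varphi-J)\le0$ for every score $\varphi$.

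\subsection{Two lemmas on empirical averages}

From now on we take $g$ to be the identity, which does not change the ranks, and let $\sqrt n\,t\to\delta$. We call a sequence \emph{negligible} if it is $O_p(n^{-a})$ for some $a>0$. It remains negligible when multiplied by any power of $M$. Let $\Gn$ be the empirical process of the clusters. Means and norms of data-dependent functions are computed with the function held fixed, and suprema are understood in outer probability.

\begin{lemma}\label{l:ep}
Let $\mathcal C_n$ be classes of functions of one cluster, bounded by $C$, whose $L_2$ bracketing numbers satisfy $\log N_{[\,]}(\epsilon)\le C/\epsilon$. Then $\sup_{h\in\mathcal C_n}|\Gn h|=O_p(1)$. If a random $\hat h\in\mathcal C_n$ has negligible $L_2$ norm, then $\Gn\hat h$ is negligible.
\end{lemma}

\begin{proof}
For a uniformly bounded class with $L_2$ norms below $r$, Lemma 19.36 of van der Vaart (1998) bounds $E\sup|\Gn h|$ by a constant times $\mathcal J\{1+\mathcal J/(r^2\sqrt n)\}$, where $\mathcal J=\int_0^r\{\log N_{[\,]}(\epsilon)\}^{1/2}d\epsilon$. Here the bound is $C\{\sqrt r+1/(r\sqrt n)\}$. Take $r$ constant for the first claim, and $r=n^{-a}$ with $a>0$ small for the second.
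\end{proof}

Let $\varphi:\mathbb R\to\mathbb R^L$, and define
\[
s(\varphi,\beta)=\sum_jc_{ij}^\top\varphi(X_{ij})+\beta^\top z_i,\qquad
r(\varphi)=\sum_jA_{ij}c_{ij}^\top\{\varphi(X_{ij}+t)-\varphi(X_{ij})\}.
\]
Functions $\varphi$ whose supremum and total variation are at most $C$ have bracketing entropy $O(1/\epsilon)$ in $L_2$, uniformly over probability measures (van der Vaart, 1998, Example 19.11). By Assumption \ref{a:1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
E\Big\{\sum_jm_{ij}|h(X_{ij})|\Big\}^2\le C\int|h|^2dF .
\end{equation}
So Lemma \ref{l:ep} applies, for such $\varphi$ and $|\beta|\le C$, to the classes of functions $s(\varphi,\beta)$, $r(\varphi)$, $\sum_jm_{ij}\varphi(X_{ij})$, and $\sum_jm_{ij}\varphi(Y_{ij})$. It also applies to $E\{s(\varphi,\beta)^2\mid W_i,X_i\}$, since squaring bounded functions and conditioning enlarge brackets by at most a constant factor.

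Put $\Delta(y)=F(y)-F(y-t)$ and $\omega=\sup\Delta$. Let $\bar F$ be defined like $F$, with $Y_{ij}$ in place of $X_{ij}$. It is continuous, and $\|\bar F-F\|_\infty\le\omega$. By Lemma \ref{l:ep}, the $m$-weighted empirical distribution function of the $Y_{ij}$ is within $O_p(n^{-1/2})$ of $\bar F$. Its jump at the maximum is therefore $O_p(n^{-1/2})$, and
\begin{equation}\label{e:Fhat}
\|\hat F-\bar F\|_\infty=O_p(n^{-1/2}).
\end{equation}
Finally, let $f_t(x)=\min\{\Delta(x),\Delta(x+t)\}/t$. Whatever the assignment, $\Delta(Y_{ij})\ge tf_t(X_{ij})$.

\begin{lemma}\label{l:ent}
For every real $h>H(Q)$, $\sum_{i,j}w_{ij}\log f_t(X_{ij})\ge-h$ with probability tending to one.
\end{lemma}

\begin{proof}
For $x\in[a,a+t]$,
\begin{equation}\label{e:ft}
tf_t(x)\ge\min\{F(x)-F(a),\,F(a+t)-F(x)\}.
\end{equation}
Let $X\sim F$. Since $F(X)$ is uniform, $P\{X\in[a,a+t],\,f_t(X)\le\epsilon\}\le2\epsilon t$. Covering $[-K,K]$ by such intervals gives $P\{f_t(X)\le\epsilon\}\le2\epsilon(2K+t)+EX^2/K^2$. With $K=\epsilon^{-1/3}$, this is at most $C\epsilon^{2/3}$ for $\epsilon,t\le1$.

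It follows that, for fixed $B$, the functions $\ell_t=\min(\log f_t,B)$ are bounded in $L_2(F)$. By the inverse function rule and uniform integrability, $\int\ell_t\,dF\to\int\min(-\log Q',B)$. This limit exceeds $-h$ for large $B$. By (\ref{e:cs}) and Chebyshev's inequality, the $m$-weighted average of the $\ell_t(X_{ij})$ has the same limit in probability. Removing the observations at the maximum lowers the average by at most $o_p(1)$, because their weight is $o_p(1)$ and $\ell_t\le B$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

If $t=0$, the assignments have their randomization distribution given all the $W_i$ and $Y_{ij}$. The estimator $\hat\theta$ is a function of these variables, so the randomization $p$-value is valid. This proves (a).

For the second inequality in (b), insert $J=\lambda Q_\epsilon$ in (\ref{e:eta}), where $\lambda^\top d=1$ and $Q_\epsilon$ comes from Lemma \ref{l:smooth}. By (\ref{e:cs}), $V$ is continuous in $L_2$. Hence $\eta e^{-H(Q)}\ge V(\lambda Q,\beta)^{-1/2}$ when $H(Q)$ is finite, and otherwise the left side is infinite. We prove the first inequality in five steps.

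\emph{Step 1: decomposition of the statistic.} Since $\hat d-d=O_p(n^{-1/2})$ and $d\ne0$, (\ref{e:con}) is feasible with probability tending to one. Let $\hat\varphi(x)=\hat J(\hat F(x))=\hat J(0)+\sum_rb_rI(y_r<x)$. Its supremum and total variation are at most $M$. The function $s(\varphi,\beta)$ has mean zero, and Assumption \ref{a:2} gives $Er(\varphi)=\int d^\top\{\varphi(x+t)-\varphi(x)\}\,dF(x)$. Therefore
\begin{equation}\label{e:dec}
T(\hat\theta)=\Gn s(\hat\varphi,\hat\beta)+\Gn r(\hat\varphi)+D,\qquad D=\sqrt n\sum_rd^\top b_r\,\Delta(y_r).
\end{equation}
The constraints imply $M\hat d^\top b_r\ge w_r+|b_r|$. Hence $d^\top b_r\ge(1-M|\hat d-d|)\hat d^\top b_r$ for all $r$, and
\begin{equation}\label{e:D1}
D\ge\{1-o_p(1)\}\sqrt n\sum_r\hat d^\top b_r\,\Delta(y_r).
\end{equation}
The arithmetic--geometric mean inequality with weights $w_r$ now gives
\begin{equation}\label{e:D2}
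D\ge\{\delta-o_p(1)\}\exp\Big\{H(\hat d^\top\hat J)+\sum_{i,j}w_{ij}\log f_t(X_{ij})\Big\}.
\end{equation}

\emph{Step 2: very concentrated distributions.} Suppose $\omega>n^{-1/8}$ along a subsequence. Integrating (\ref{e:ft}) over an interval of length $t$ and mass $\omega$ gives $\int\Delta\,d\bar F\ge t\int f_t\,dF\ge\omega^2/4$. The total variation of $\Delta$ is at most 2, and $\hat d^\top b_r\ge w_r/M$. So (\ref{e:Fhat}) and (\ref{e:D1}) yield $D\ge\{1-o_p(1)\}n^{1/4}/(4M)$. The other terms in (\ref{e:dec}) are $O_p(M)$ by Lemma \ref{l:ep}, and the critical value is at most $CM$ by Chebyshev's inequality. The power tends to one along this subsequence. We may therefore assume $\omega\le n^{-1/8}$.

\emph{Step 3: comparison with the untreated outcomes.} Now $\zeta=\|\hat F-F\|_\infty+\omega$ is negligible, and $|\hat U_{ij}-U_{ij}|\le\zeta$. Let $\Theta$ be the convex set defined by (\ref{e:con}). Uniformly on $\Theta$,
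\begin{align*}
\frac1n\sum_{i,j}m_{ij}|J(\hat U_{ij})-J(U_{ij})|
&\le\int|J'(u)|\,\frac1n\sum_{i,j}m_{ij}I(|U_{ij}-u|\le\zeta)\,du\\
&\le CM\{\zeta+O_p(n^{-1/2})\}.
\end{align*}
Replacing $\hat U_{ij}$ by $U_{ij}$ changes $\hat V(\theta)$ by at most $CM$ times this amount. The result is the sample mean of $E\{s(J\circ F,\beta)^2\mid W_i,X_i\}$, which equals $V(\theta)+O_p(M^2n^{-1/2})$ uniformly by Lemma \ref{l:ep}. Thus $\sup_\Theta|\hat V-V|$ is negligible.

Let $F^\circ$, $V^\circ$, $\theta^\circ=(J^\circ,\beta^\circ)$, $\varphi^\circ$, and $T^\circ$ be the versions of $\hat F$, $\hat V$, $\hat\theta$, $\hat\varphi$, and $T(\hat\theta)$ computed from the $X_{ij}$ instead of the $Y_{ij}$. The set $\Theta$ is the same, and the same bounds hold. Hence
\[
\epsilon_n=\sup_\Theta|\hat V-V|+\sup_\Theta|V^\circ-V|
\]
is negligible. Both $\hat\theta$ and $\theta^\circ$ maximize $H(\hat d^\top J)-V(\theta)/2$ on $\Theta$ to within $\epsilon_n$. At their midpoint, this function exceeds the average of its two values by at least $V(\hat\theta-\theta^\circ)/8$. Therefore
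\[
V(\hat\theta-\theta^\circ)\le8\epsilon_n .
\]
In particular, $\hat\sigma=\hat V(\hat\theta)^{1/2}$ and $\sigma^\circ=V^\circ(\theta^\circ)^{1/2}$ differ negligibly.

We also have $\int|\hat\varphi-\hat J\circ F|^2dF\le2M^2\zeta$, and the analogous bound for $\varphi^\circ$. By (\ref{e:cs}), $s(\hat\varphi-\varphi^\circ,\hat\beta-\beta^\circ)$ has negligible $L_2$ norm. So does $r(\hat\varphi)$, because $\int|\hat\varphi(x+t)-\hat\varphi(x)|^2dF(x)\le M^2\omega$. Apply Lemma \ref{l:ep} to these functions divided by $M$. Since $T^\circ=\Gn s(\varphi^\circ,\beta^\circ)$, (\ref{e:dec}) becomes
\begin{equation}\label{e:couple}
T(\hat\theta)=T^\circ+D+o_p(1).
\end{equation}

\emph{Step 4: a lower bound for $D$.} Fix $0<\eta_1<\eta$. After rescaling, (\ref{e:eta}) provides a fixed $\theta=(J,\beta)$, with $J'$ continuous and $d^\top J'>0$ on $[0,1]$, such that $V(\theta)\le1$ and $H(d^\top J)=\log\eta_1$. It belongs to $\Theta$ with probability tending to one. Comparing (\ref{e:obj}) at $\theta$ and $\hat\theta$ gives
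\[
H(\hat d^\top\hat J)\ge\log\eta_1+(\hat\sigma^2-1)/2-o_p(1).
\]
Note that $\exp\{(\sigma^2-1)/2\}\ge\max(\sigma,1/2)$. By (\ref{e:D2}) and Lemma \ref{l:ent}, for every $0<\mu_1<\delta\eta e^{-H(Q)}$,
\begin{equation}\label{e:D3}
P\{D\ge\mu_1\max(\hat\sigma,1/2)\}\to1 .
\end{equation}

\emph{Step 5: power.} Consider a sum of independent centered variables, each bounded by $b$, with total variance $\sigma^2$. For fixed $\gamma\in(0,1)$, every $\gamma$-quantile of the sum is within $C_\gamma b$ of $\sigma\Phi^{-1}(\gamma)$. This follows from the Berry--Esseen bound $Cb/\sigma$ when $\sigma/b$ is large, and from Chebyshev's inequality otherwise.

We use this twice, with $b=CM/\sqrt n$. First, the $(1-\alpha)$-quantile of the randomization distribution is $z_{1-\alpha}\hat\sigma+o(1)$. Second, $\theta^\circ$ does not depend on the assignments, so given all $(W_i,X_i)$, $T^\circ$ is such a sum with standard deviation $\sigma^\circ$. For $0<\mu<\mu_1$, the event $T^\circ\ge(z_{1-\alpha}-\mu)\sigma^\circ-Cb$ therefore has probability at least $\Phi(\mu-z_{1-\alpha})$. On this event, (\ref{e:couple}) and (\ref{e:D3}) give
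\[
T(\hat\theta)\ge z_{1-\alpha}\hat\sigma+(\mu_1-\mu)/2-o_p(1).
\]
The test then rejects, apart from an event of vanishing probability. Letting $\mu$ increase to $\delta\eta e^{-H(Q)}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{t:opt}}

The level follows as before, since the $\hat\psi_l(\hat U_i)$ depend only on the outcomes.

\emph{Part (a).} Let $\mathcal K=\{\sum_l\beta_l\psi_l:\sum_l|\beta_l|\le1\}$. Truncating the sum at $l$ of order $\log(1/\epsilon)$ shows that $\mathcal K$ has metric entropy $O(\log^2(1/\epsilon))$ in the $C^2$ norm. The map $\psi\mapsto\tilde\psi$ is linear and bounded from that norm to the supremum norm. Lemma \ref{l:ep} therefore still applies when the terms $c_i\tilde\psi(U_i)$ are added to $s$, or when the summands of $s$ and $r$ are multiplied by $\partial_j\psi(U_i)$, with $\psi$ ranging over $\mathcal K$. We show that
\begin{equation}\label{e:aug}
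\max_i|\hat\psi(\hat U_i)-\tilde\psi(U_i)|\quad\text{and}\quad
\frac1{\sqrt n}\sum_ic_i\{\hat\psi(\hat U_i)-\tilde\psi(U_i)\}
\end{equation}
are negligible. All bounds below are uniform over $\mathcal K$ and also hold for $t=0$.

Since $f$ is bounded, $\omega=O(n^{-1/2})$ and $\zeta=O_p(n^{-1/2})$. Let
\[
G(x)=E\sum_j\partial_j\psi(U_i)I(X_{ij}<x),\qquad
\hat G(y)=\frac1n\sum_{i,j}\partial_j\psi(\hat U_i)I(Y_{ij}<y).
\]
Then $\tilde\psi(U_i)=\psi(U_i)-k^{-1}\sum_jG(X_{ij})$ and $\hat\psi(\hat U_i)=\psi(\hat U_i)-k^{-1}\sum_j\hat G(Y_{ij})$. Both $G$ and $\hat G$ have total variation at most $C$, and $G$ has a bounded density. Replacing $\hat U_i$ by $U_i$ in $\hat G$ and applying Lemma \ref{l:ep} shows that $\hat G(y)$ is uniformly within $O_p(n^{-1/2})$ of $(1-\pi)G(y)+\pi G(y-t)$. Hence $\|\hat G-G\|_\infty=O_p(n^{-1/2})$, which settles the first quantity in (\ref{e:aug}).

By Taylor's theorem, the second quantity is, up to $O(\sqrt n\,\zeta^2)$,
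\[
\frac1{\sqrt n}\sum_{i,j}c_i\,\partial_j\psi(U_i)\{\hat F(Y_{ij})-F(X_{ij})\}
-\frac1{\sqrt n}\sum_{i,j}\frac{c_i}k\{\hat G(Y_{ij})-G(X_{ij})\}.
\]
Decompose each sum as in (\ref{e:dec}), using $E(c_iA_{i1})=1$. The empirical process terms are negligible by Lemma \ref{l:ep}. By Fubini's theorem, what remains is $D_1-D_2$, where
\[
D_1=\int\sqrt n\{G(y)-G(y-t)\}\,d\hat F(y),\qquad D_2=\int\sqrt n\,\Delta\,d\hat G .
\]
The integrand of $D_1$ is linear in $\psi$ and bounded by a constant times its $C^2$ norm. By Lemma \ref{l:ep}, we may replace $\hat F$ by $\bar F(y)=(1-\pi)F(y)+\pi F(y-t)$, which gives
\[
D_1=\int\sqrt n\{(1-\pi)\Delta(x+t)+\pi\Delta(x)\}\,dG(x)+O_p(n^{-1/2}).
\]
The total variation of $\sqrt n\,\Delta$ is $\sqrt n\int|f(y)-f(y-t)|\,dy\le C$. Integration by parts therefore gives $D_2=\int\sqrt n\,\Delta\,dG+O_p(n^{-1/2})$. The same bound gives $\sqrt n\int|\Delta(x+t)-\Delta(x)|\,dx\le Ct$. As $G$ has a bounded density, $D_1-D_2=O_p(n^{-1/2})$.

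Thus, uniformly on $\Theta$, the statistics and their randomization variances change negligibly when the appended adjustments are replaced by $c_i\tilde\psi_l(U_i)$. This holds for both the observed and the untreated outcomes. Define $s$ and $V(J,\beta)$ with these replacements, which have mean zero given $X_i$. Steps 1, 3, 4, and 5 then hold as written, with an extra negligible term in (\ref{e:dec}) and in the expression for $T^\circ$. In Step 4, every finitely supported $\beta$ is eventually allowed, and the infimum of $V(J,\beta)$ over such $\beta$ is $\tilde V(J)$. So $\eta$ is replaced by $\tilde\eta$, which proves (a).

\emph{Part (b).} Apply Theorem \ref{t:pop} to $\tilde V$, so that $Q=J_0$, and let $p$ be as in (\ref{e:p}). Then $F$ satisfies the conditions of (a). Lemma \ref{l:smooth} gives $\tilde\eta=e^{H(Q)}$, so the bound is $\Phi(\delta-z_{1-\alpha})$.

We drop the index $i$. Project $k^{-1}\sum_jQ(U_j)$ onto the closed span of the constants and the $\tilde\psi(U)$ with $\psi$ polynomial. Let $\xi$ be the residual divided by $\pi(1-\pi)$. Then $E\{\xi\,k^{-1}\sum_jJ(U_j)\}=\tilde V(Q,J)$ for all $J\in L_2$, and $\pi(1-\pi)E\xi^2=\tilde V(Q)=1$. For a polynomial $\psi$, orthogonality and (\ref{e:p}) give
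\[
E\{\xi\psi(U)\}=\tilde V(Q,B_\psi)=\int p\,dB_\psi=E\sum_jp(U_j)\,\partial_j\psi(U).
\]
By approximation, the outer terms agree for every continuously differentiable $\psi$ on $[0,1]^k$. Take $\psi(u)=\varphi(Q_\epsilon(u_1),\dots,Q_\epsilon(u_k))$, where $\varphi$ is bounded with a bounded continuous gradient. We have $\int pQ_\epsilon'=\tilde V(Q,Q_\epsilon)\to1$ and $\liminf pQ_\epsilon'\ge1$ almost everywhere. Hence $pQ_\epsilon'\to1$ in $L_1$. Each $U_j$ has density at most $k$, so in the limit
\begin{equation}\label{e:stein}
E\{\xi\varphi(X)\}=E\sum_j\partial_j\varphi(X).
\end{equation}

Note that $\xi$ is a function of $X$. Apply (\ref{e:stein}) to products of a function of $X_1$ and a function of the differences $X_j-X_1$. Given almost every value of the differences, we obtain $E\{\xi\varphi_1(X_1)\}=E\varphi_1'(X_1)$ for all continuously differentiable $\varphi_1$ with compact support. The conditional law of $X_1$ therefore has an absolutely continuous density $q$ with $-q'/q=\xi$ (Huber, 1981, Theorem 4.2). The function $\sqrt q$ has the square integrable derivative $-\xi\sqrt q/2$. Its difference quotients converge to this derivative in $L_2$ and are bounded in norm by it. Dominated convergence over the differences shows that the family of laws of $X+s(1,\dots,1)$ is differentiable in quadratic mean at $s=0$, with score $\xi$.

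Let $A$ be the cluster's assignment. The family of laws of $(A,\,X+s(A-\pi)(1,\dots,1))$ then has score $(A-\pi)\xi$ and Fisher information 1. In such a family, level $\alpha$ tests of $s=0$ have limiting power at most $\Phi(\delta-z_{1-\alpha})$ at $s=t$, by local asymptotic normality and the Neyman--Pearson lemma (van der Vaart, 1998, Theorems 7.2 and 15.4). Adding $\pi t$ to all outcomes turns $s=t$ into the alternative in (\ref{e:model}), and it turns $s=0$ into a null distribution shifted by a common constant. This proves (b). \qed

\subsection{Proof of Remark \ref{r:nondeg}}

The upper bound follows from $\tilde V\le V$. For the lower bound, let $J$ be smooth, let $\psi$ be a polynomial, and put $S(u)=k^{-1}\sum_jJ(u_j)+\tilde\psi(u)$, which is Lipschitz. Let $a$ be smooth with compact support in $(0,1)$. The definition of $B_\psi$ and integration by parts give
\[
\int a\,dJ=E\sum_ja(U_j)\,\partial_jS(U)=-E\Big[S(U)\sum_j\{a'(U_j)+a(U_j)\,\partial_j\log q(U)\}\Big].
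\]
The last sum has mean zero. By the assumed bound and Hardy's inequality, its $L_2$ norm is at most $C\|a'\|_2$. Hence $|\int a'J|\le C\|a'\|_2\{\var S(U)\}^{1/2}$. The functions $a'$ are dense among the mean-zero functions in $L_2$, so $\sigma_J^2\le C\tilde V(J)$. This extends to all $J\in L_2$ by continuity. \qed

\end{document}
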